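\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}

\title[Radial limits of the WRT function]
{A short proof of the radial limit formula for the
Witten--Reshetikhin--Turaev function of a Seifert loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fuji, Iwaki, Murakami and Terashima attached a $q$-series $\Phi(q;N)$ to a
colored knot in a Seifert homology sphere, and showed that its radial limits
at $e^{2\pi i/K}$ are the Witten--Reshetikhin--Turaev invariants.
We give a short proof of this theorem for all colors, all levels and any
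number of singular fibers. The $q$-series is an exact Gaussian average of one
meromorphic function. An explicit involution of $\Z/2P\Z$, where $P$ is the
product of the orders of the singular fibers, shows that this function is
regular at the origin. Dominated convergence then gives the limit.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The Witten--Reshetikhin--Turaev (WRT) invariant \cite{W,RT} assigns a complex
number to a colored knot in a three-manifold for each level $K$.
Its definition involves the root of unity $e^{2\pi i/K}$, and it is natural
to ask for one function on the unit disk which has all these numbers as
boundary values.

For a Seifert loop, that is, a regular fiber in a Seifert homology sphere,
such a function was given by Fuji--Iwaki--Murakami--Terashima \cite{FIMT}.
They defined a $q$-series $\Phi(q;N)$, called the WRT function, and proved
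that
\begin{equation}\label{eq:intro}
\lim_{t\to0+}\Phi\bigl(e^{\frac{2\pi i}{K}}e^{-t};N\bigr)=\tau(K;N),
\end{equation}
where $\tau(K;N)$ is the WRT invariant with level $K$ and color $N$.
The purpose of this article is to give a simpler proof of \eqref{eq:intro}
(see Theorem \ref{thm:main}).

The first formula of this type is due to Lawrence--Zagier \cite{LZ} for the
Poincar\'e sphere. Hikami \cite{H} extended it to Brieskorn spheres, and
Gukov--Pei--Putrov--Vafa \cite{GPPV} conjectured a general version.
For Seifert homology spheres and $N=1$, Andersen--Misteg{\aa}rd \cite{AM}
found an independent proof by resurgent analysis under parity assumptions,
and all roots of unity are treated in \cite{AHLMSS}.
Y.~Murakami \cite{M1,M2} proved the radial limit formula for negative definite
plumbed manifolds; see also \cite[Proposition F.3]{Pol} for marked manifolds.
The shortest earlier argument known to us is that of Murakami--Terashima
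\cite{MT}, which treats $N=1$ for simple Lie algebras.

Like \cite{FIMT} and \cite{MT}, we start from a Gauss sum, which expresses an
exponentially damped version of the series through a meromorphic function
$H$. Two difficulties then remain, and they take up most of those proofs.

First, some terms of $H$ have poles at the origin, whereas the formula for
$\tau(K;N)$ simply omits these terms. In \cite[Appendix A]{FIMT} they are
removed by means of bijections built from a factorization of $K$, and in
\cite{MT} by a Chinese remainder decomposition modulo a multiple of $KP$.
We remove them by the single substitution $m\mapsto(1-2q_jP/p_j)\,m$ on
$\Z/2P\Z$. It is read off from the surgery coefficients $p_j/q_j$, does not
depend on $K$, and needs no distinction of cases (see Lemma \ref{lem:cancel}).

Second, one has to pass from the exponential damping to the Gaussian damping
which occurs in \eqref{eq:intro}. For this, \cite{FIMT} uses Mellin transforms
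and the analytic continuation of an $L$-series, and \cite{MT} uses an
asymptotic formula derived in \cite{M1} from Euler--Maclaurin summation.
We write the series as a Gaussian average of $H$ and take the limit under the
integral sign. The trivial bound on $H$ is enough to justify this, so we need
no asymptotic expansion, no residues and no deformation of contours.

Section \ref{sec:main} recalls the definitions and contains the proof, which
uses only the classical values of the quadratic Gauss sum and of the Gaussian
integral. The degenerate level $K=1$, where the usual formula for
$\tau(K;N)$ is indeterminate, is completed in Appendix \ref{app}.

\begin{rem}
Several ingredients are taken from earlier work. The Gauss sum step is that of
\cite[Section 2.3]{FIMT}, which follows Hikami. The fact that the singular
terms cancel by a sign symmetry for each singular fiber comes from
\cite{FIMT} and \cite{MT}, and for $N=1$ our Lemma \ref{lem:cancel} is a case
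of an identity obtained in \cite[Section 3.2]{MT}. The square roots of $1$
modulo $4P$ in our proof of it are familiar from the theory of Jacobi forms
\cite{EZ}. Gaussian integral representations of such $q$-series appear in
\cite[Section 4]{FIMT}, \cite{AM}, \cite[Theorem 1]{HLSS} and \cite{MM}, where
they serve Borel--Laplace or stationary phase analysis, and absorbing the root
of unity into the coefficients beforehand is also done in \cite{HLSS}.
Our contribution is the two shortcuts described above.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{WRT function of a Seifert loop and its radial limits}
\label{sec:main}

In this section we fix the notation, state the theorem and prove it.

\subsection{WRT invariant of a Seifert loop}

Let $n\ge1$. Fix pairwise coprime integers $p_1,\dots,p_n\ge2$, put
$P:=p_1\cdots p_n$, and fix integers $q_1,\dots,q_n$ with
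\begin{equation}\label{eq:homology}
\sum_{j=1}^n q_j\,\frac{P}{p_j}=1 .
\end{equation}
Surgery with coefficient $0$ on an unknot, and with coefficients
$p_1/q_1,\dots,p_n/q_n$ on $n$ of its meridians, gives a Seifert homology
sphere $M$. One further meridian becomes a knot $L\subset M$, and the pair
$(M,L)$ is the Seifert loop $X(p_1/q_1,\dots,p_n/q_n)$.

Fix a color $N\in\Z_{\ge1}$, and set
\begin{equation}\label{eq:F}
F_N(y):=\frac{2\sinh\frac{Ny}{2}}{\bigl(2\sinh\frac y2\bigr)^{n-1}}
\prod_{j=1}^n 2\sinh\frac{y}{2p_j}.
\end{equation}
This function has period $4\pi iP$ and is holomorphic outside $2\pi i\Z$.
At the origin it is holomorphic as well, with
\begin{equation}\label{eq:F0}
F_N(y)=\frac NP\,y^2+O(y^4).
\end{equation}

For $K\ge2$, the $SU(2)$ WRT invariant of the $0$-framed Seifert loop is given
by the following formula \cite{LR,B}, which we take as our starting point in
the normalization of \cite[Section 2.1]{FIMT}:
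\begin{equation}\label{eq:tau}
\tau(K;N)=\frac{B\,G_0(K)}{K}\,
e^{-\frac{\pi i}{2K}(\Theta_0+(N^2-1)P)}
\sum_{\substack{k\bmod 2KP\\ K\nmid k}}
e^{-\frac{\pi i}{2KP}k^2}F_N\Bigl(\frac{2\pi ik}{K}\Bigr).
\end{equation}
Here
\[
B:=-\frac{e^{\frac{3\pi i}{4}}}{4\sqrt P},\qquad
G_0(K):=\frac{\sqrt{K/2}}{\sin(\pi/K)},\qquad
\Theta_0:=3-\frac1P+12\sum_{j=1}^n s(q_j,p_j),
\]
and $s(\cdot,\cdot)$ is the Dedekind sum. For $K=1$ the sum in \eqref{eq:tau}
is empty and $G_0(1)$ is infinite. In this case we put
$\tau(1;N):=(-1)^{N-1}N$. This is the quantum dimension of the color at
$q^{1/2}=-1$, and for $N=1$ it is the customary value $1$.

\subsection{WRT function and the main theorem}

For $q=e^{2\pi i/K}e^{-t}$ with $t>0$, the power $q^\alpha$ always means
$e^{\alpha(2\pi i/K-t)}$.

\begin{defi}[\cite{FIMT}]\label{def:Phi}
The WRT function with color $N$ is
\begin{equation}\label{eq:Phi}
\Phi(q;N):=\frac{q^{-\frac14(\Theta_0+(N^2-1)P)}}
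{2(q^{\frac12}-q^{-\frac12})}\,\Psi(q),
\end{equation}
where
\begin{multline}\label{eq:Psi}
\Psi(q):=(-1)^n\sum_{\ell=-\frac{N-1}2}^{\frac{N-1}2}\,
\sum_{\varepsilon\in\{\pm1\}^n}\varepsilon_1\cdots\varepsilon_n\\
\times\sum_{m=0}^\infty\binom{m+n-3}{m}\,
q^{\frac P4\bigl(2m+2\ell+n-2+\sum_{j}\frac{\varepsilon_j}{p_j}\bigr)^2},
\end{multline}
and $\binom{m+n-3}{m}$ denotes the coefficient of $x^m$ in $(1-x)^{2-n}$.
\end{defi}

\begin{rem}
For $n\ge2$ this is exactly the definition in \cite{FIMT}. For $n=1$, the
convention stated there omits the terms with $m=1$, although the proof there
uses the full expansion of $(1-x)^{2-n}$. By the symmetry
$(\ell,\varepsilon)\mapsto(-\ell,-\varepsilon)$, omitting these terms would
halve $\Phi$. They have to be kept: for $n=N=1$ we have $M=S^3$, and
Definition \ref{def:Phi} gives the correct value $\Phi=1$.
\end{rem}

The theorem that we reprove reads as follows.

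\begin{thm}[{\cite[Section 2.2]{FIMT}}]\label{thm:main}
For all $K,N\in\Z_{\ge1}$,
\begin{equation}\label{eq:main}
\lim_{t\to0+}\Phi\bigl(e^{\frac{2\pi i}{K}}e^{-t};N\bigr)=\tau(K;N).
\end{equation}
\end{thm}

\subsection{Proof of Theorem \ref{thm:main}}

Collect the terms of \eqref{eq:Psi} according to the integer
$a=P(2m+2\ell+n-2+\sum_j\varepsilon_j/p_j)$, and call the resulting
coefficients $c_a$. They vanish for $a\ll0$ and are $O(a^{n-1})$ as
$a\to+\infty$. We have
\begin{equation}\label{eq:c}
\Psi(q)=\sum_a c_a\,q^{\frac{a^2}{4P}},\qquad
F_N(y)=\sum_a c_a\,e^{-\frac{ay}{2P}}\quad(\re y>0).
\end{equation}
The second equality is obtained by multiplying the expansions
\begin{gather*}
\frac{\sinh\frac{Ny}2}{\sinh\frac y2}=\sum_\ell e^{-\ell y},\qquad
2\sinh\frac y{2p_j}
=-\sum_{\varepsilon_j=\pm1}\varepsilon_j\,e^{-\frac{\varepsilon_jy}{2p_j}},\\
\Bigl(2\sinh\frac y2\Bigr)^{2-n}
=\sum_{m=0}^\infty\binom{m+n-3}{m}e^{-(2m+n-2)\frac y2}.
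\end{gather*}

Fix $K\ge1$ and define
\begin{equation}\label{eq:H}
H(y):=\sum_a c_a\,e^{\frac{\pi i}{2KP}a^2}e^{-\frac{ay}{2P}}
\qquad(\re y>0).
\end{equation}
We also recall the value of the quadratic Gauss sum \cite[Chapter 2]{D}:
\begin{equation}\label{eq:G}
G:=\sum_{k\bmod 2KP}e^{-\frac{\pi i}{2KP}k^2}=\sqrt{2KP}\,e^{-\frac{\pi i}4}.
\end{equation}
The theorem is a consequence of two facts about $H$.

\begin{prop}\label{prop:key}
\leavevmode
\begin{itemize}
\item[(i)] The function $H$ extends holomorphically to a neighborhood of
$y=0$, and
\[
H(0)=\frac1G\sum_{\substack{k\bmod 2KP\\ K\nmid k}}
e^{-\frac{\pi i}{2KP}k^2}F_N\Bigl(\frac{2\pi ik}{K}\Bigr).
\]
\item[(ii)]
$\displaystyle\lim_{t\to0+}\Psi\bigl(e^{\frac{2\pi i}{K}}e^{-t}\bigr)=H(0)$.
\end{itemize}
\end{prop}

Indeed, for $K\ge2$ the denominator in \eqref{eq:Phi} tends to
$4i\sin(\pi/K)\neq0$, and
\[
\frac{1}{4i\sin(\pi/K)\,G}=\frac{B\,G_0(K)}{K}.
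\]
So (i), (ii) and \eqref{eq:tau} give \eqref{eq:main}. For $K=1$ both $\Psi$
and the denominator tend to $0$, and their ratio is computed in Appendix
\ref{app}.

\subsubsection{Proof of Proposition \ref{prop:key} (i)}

Replacing $k$ by $k+a$ in \eqref{eq:G} gives
\[
G\,e^{\frac{\pi i}{2KP}a^2}
=\sum_{k\bmod 2KP}e^{-\frac{\pi i}{2KP}k^2}e^{-\frac{\pi i}{KP}ak}.
\]
We insert this into \eqref{eq:H} and sum over $a$ by \eqref{eq:c}:
\begin{equation}\label{eq:HF}
G\,H(y)=\sum_{k\bmod 2KP}e^{-\frac{\pi i}{2KP}k^2}
F_N\Bigl(y+\frac{2\pi ik}{K}\Bigr).
\end{equation}
The terms with $K\nmid k$ are holomorphic at $y=0$. By the next lemma, the
remaining terms, those with $k=Km$, add up to a multiple of $F_N(y)$. This is
holomorphic and vanishes at $y=0$ by \eqref{eq:F0}, and (i) follows.

\begin{lem}\label{lem:cancel}
There is a constant $\gamma$ such that
\[
\sum_{m\bmod 2P}e^{-\frac{\pi iK}{2P}m^2}F_N(y+2\pi im)=\gamma\,F_N(y).
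\]
\end{lem}

\begin{proof}
By the addition formula for $\sinh$, the left-hand side is $F_N(y)$ times
\begin{equation}\label{eq:product}
\sum_{m\bmod 2P}(-1)^{(N+n-1)m}\,e^{-\frac{\pi iK}{2P}m^2}
\prod_{j=1}^n\Bigl(\cos\frac{\pi m}{p_j}
+i\coth\frac{y}{2p_j}\,\sin\frac{\pi m}{p_j}\Bigr).
\end{equation}
Multiply out the product, and consider a term which contains
$\sin(\pi m/p_j)$ for some $j$. Put $u:=1-2q_jP/p_j$. Since
$q_jP/p_j\equiv1\pmod{p_j}$ by \eqref{eq:homology}, we have
\[
u\equiv1\pmod{2P/p_j},\qquad u\equiv-1\pmod{2p_j},
\]
and therefore $u^2-1=(u-1)(u+1)\equiv0\pmod{4P}$. Thus $m\mapsto um$ is an
involution of $\Z/2P\Z$. It reverses the sign of $\sin(\pi m/p_j)$, and it
preserves $e^{-\pi iKm^2/2P}$, the parity of $m$, and the class of $m$ modulo
$2p_{j'}$ for all $j'\ne j$. Hence the term sums to zero over $m$. Only the
product of the cosines survives, so \eqref{eq:product} does not depend on $y$.
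\end{proof}

\subsubsection{Proof of Proposition \ref{prop:key} (ii)}

Write $w=1+iv$ with $v\in\R$. The Gaussian integral gives
\begin{equation}\label{eq:gauss}
\frac1{\sqrt\pi}\int_\R e^{w^2-\beta w}\,dv=e^{-\beta^2/4}
\qquad(\beta\in\R).
\end{equation}
Put $h:=2\sqrt{Pt}$ and $\beta=ah/2P$, so that the right-hand side is
$e^{-ta^2/4P}$. Multiply by $c_ae^{\pi ia^2/2KP}$ and sum over $a$. Since
$|e^{w^2-\beta w}|=e^{1-v^2}e^{-\beta}$, the sum and the integral can be
exchanged, and we obtain
\begin{equation}\label{eq:average}
\Psi\bigl(e^{\frac{2\pi i}{K}}e^{-t}\bigr)
=\frac1{\sqrt\pi}\int_\R e^{w^2}H(hw)\,dv .
\end{equation}

By (i), $H$ is bounded on a disk $|y|\le\delta$. By \eqref{eq:H} and
$c_a=O(a^{n-1})$, we also have $H(y)=O((\re y)^{-n})$ for $0<\re y\le1$.
Let $0<h\le1$. Either $|hw|\le\delta$, and then $H(hw)=O(1)$; or
$h^{-1}<|w|/\delta$, and then $H(hw)=O(h^{-n})=O(|w|^n)$. As $|w|\ge1$, in
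both cases
\begin{equation}\label{eq:bound}
|H(hw)|\le C\,|w|^n
\end{equation}
with $C$ independent of $h$ and $v$. The function $e^{1-v^2}|w|^n$ is
integrable. By dominated convergence and \eqref{eq:gauss} with $\beta=0$, the
right-hand side of \eqref{eq:average} tends to $H(0)$ as $h\to0+$.
This proves (ii). \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Higher order terms and the level $K=1$}\label{app}

Nothing in this appendix is needed for $K\ge2$. At $K=1$, the argument of
\cite{FIMT} gives $\Psi\to0$, as does Proposition \ref{prop:key}. To find the
limit of $\Phi$ itself we need the next term, and \eqref{eq:average} provides
all of them.

\begin{lem}\label{lem:expansion}
For every $K\ge1$, as $t\to0+$,
\[
\Psi\bigl(e^{\frac{2\pi i}{K}}e^{-t}\bigr)\sim
\sum_{r=0}^\infty H^{(2r)}(0)\,\frac{(-Pt)^r}{r!}.
\]
\end{lem}

\begin{proof}
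Let $T$ be the Taylor polynomial of $H$ at $0$ of degree $d-1$, and put
$f(y):=(H(y)-T(y))/y^d$. Then $f$ is bounded near $0$ and is
$O((\re y)^{-n-d})$ for $0<\re y\le1$. The argument for \eqref{eq:bound} gives
$f(hw)=O(|w|^{n+d})$. Hence replacing $H$ by $T$ in \eqref{eq:average} causes
an error $O(h^d)$. By differentiating \eqref{eq:gauss} at $\beta=0$, we see
that $\pi^{-1/2}\int_\R e^{w^2}w^s\,dv$ is $0$ for odd $s$ and is
$(2r)!\,(-1/4)^r/r!$ for $s=2r$. Since $h^2=4Pt$, the claim follows.
\end{proof}

Now let $K=1$. By \eqref{eq:HF} and Lemma \ref{lem:cancel}, $H$ is a constant
multiple of $F_N$. The smallest $a$ with $c_a\ne0$ is
$a_0=P(n-1-N-\sum_j1/p_j)$, and comparing the terms with $a=a_0$ in
\eqref{eq:c} and \eqref{eq:H} shows that $H=e^{\pi ia_0^2/2P}F_N$.
So \eqref{eq:F0} and Lemma \ref{lem:expansion} give
\[
\Psi(e^{2\pi i}e^{-t})=-2N\,e^{\frac{\pi i}{2P}a_0^2}\,t+O(t^2).
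\]
The denominator in \eqref{eq:Phi} is $4\sinh(t/2)$, and therefore
\begin{equation}\label{eq:K1}
\lim_{t\to0+}\Phi(e^{2\pi i}e^{-t};N)=-N\,e^{\pi iE},\qquad
E:=\frac12\Bigl(\frac{a_0^2}{P}-\Theta_0-(N^2-1)P\Bigr).
\end{equation}

To evaluate the phase, we use the formula for the Casson invariant
$\lambda\in\Z$ of $M$ (\cite{FMS,NW}; see \cite[Section 1]{AM} for this form):
\[
\Theta_0=-24\lambda+P\Bigl(2-n+\sum_{j=1}^n\frac1{p_j^2}\Bigr).
\]
For $n\le2$ we have $\lambda=0$, and this is the reciprocity law for Dedekind
sums. With $\sigma_1:=\sum_jP/p_j$ and $\sigma_2:=\sum_{j<j'}P/(p_jp_{j'})$,
it yields
\[
E=12\lambda+P\Bigl(\binom n2-(n-1)N\Bigr)-(n-1-N)\,\sigma_1+\sigma_2 .
\]
Modulo $2$, the triple $(P,\sigma_1,\sigma_2)$ is $(1,n,\binom n2)$ if all
$p_j$ are odd, and $(0,1,n-1)$ if one of them is even. In both cases
$E\equiv N\pmod2$. Thus the limit \eqref{eq:K1} is $(-1)^{N-1}N=\tau(1;N)$,
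which is Theorem \ref{thm:main} for $K=1$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
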